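\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{parskip}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\V}{\mathfrak{V}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\title[Isoperimetric and $p$-Cheeger sets: a short proof]{A short proof of the correspondence between\\ isoperimetric sets and $p$-Cheeger sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Caroccia and Saracco described how the volumes of the $p$-Cheeger sets of a planar domain without necks depend on $p$. We give a short, self-contained proof of their theorem, which uses neither the regularity nor the classification of minimizers. Its geometric ingredient is a classical concavity property of the area of parallel sets, whose proof we include. The boundary of the domain is allowed to have positive area. We also correct the statement for domains that are $p$-Cheeger sets of themselves.
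\end{abstract}

\maketitle

\section{Introduction}

For a bounded, open set $\Omega\subset\R^2$ and an exponent $p\ge 1/2$, consider the problem
\begin{equation}\label{eq:H}
H(p):=\inf\left\{\,\frac{P(F)}{|F|^p}\,:\,F\subset\Omega,\ |F|>0\,\right\},
\end{equation}
where $F$ is a Borel set, $|F|$ is its area and $P(F)$ is its perimeter in $\R^2$, see~\cite{Mag12}. For $p=1/2$ the minimizers are balls. For $p=1$ this is the Cheeger problem, which is solved in~\cite{KL06} for convex sets and in~\cite{LNS17,LS20} for Jordan domains without necks. The exponents in between are studied in~\cite{Avi97,FMP09,PS17}.

Minimizing first at fixed volume leads to the isoperimetric profile
\begin{equation}\label{eq:I}
I(V):=\inf\{\,P(F)\,:\,F\subset\Omega,\ |F|=V\,\},\qquad 0<V\le|\Omega|.
\end{equation}
The sets attaining $I(V)$ were determined by Stredulinsky and Ziemer~\cite{SZ97} in convex sets, and by Leonardi and Saracco~\cite{LS22} in domains without necks. For the latter class, Caroccia and Saracco~\cite{CS23} found which volumes are selected by~\eqref{eq:H}. In particular, each volume between that of a largest inscribed ball and that of a smallest Cheeger set is selected by exactly one $p\in(1/2,1)$, and this $p$ selects no other volume.

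Their proof, the only one we know of, compares the curvatures of the free boundaries of minimizers. It rests on the equivalence, established in~\cite{LS22}, between~\eqref{eq:I} and the minimization of $P(F)-\kappa|F|$. That equivalence comes from the classification of minimizers developed in~\cite{LNS17,LS20,LS22}, which involves regularity theory, a rolling ball lemma, the structure of the cut locus and sets of positive reach.

We use none of these results. The theorem follows in about a page once $I$ is known to be convex on $[\pi R^2,|\Omega|]$, where $R$ is the inradius of $\Omega$. We obtain the convexity from two matching inequalities. Let $r\le R$, and let $\Omega^r$ be the set of centers of the balls of radius $r$ contained in $\Omega$. Then
\begin{align*}
rP(F)&\ge |F|-|\Omega^r|+\pi r^2 &&\text{if $F\subset\Omega$ and $|F|\ge\pi r^2$,}\\
rP(E)&\le |E|-|K|+\pi r^2 &&\text{if $E=K+B_r$, with $K$ compact and connected.}
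\end{align*}
The first one gives a family of lines below the graph of $I$. The second one, applied to subsets $K\subset\Omega^r$ of full measure, shows that at every volume in $[\pi R^2,|\Omega|)$ one of these lines touches the graph.

Both inequalities come from a single lemma on parallel sets. It goes back to Fiala~\cite{Fia41} and Sz.-Nagy~\cite{SzN59}, and we prove it through finite unions of balls, following Fradelizi and Marsiglietti~\cite[Sect.~3.2]{FM14}. For smooth, simply connected $F$ the first inequality is a classical estimate of Bonnesen type, see~\cite{SzN59,Oss79}. The convexity of $I$, its expression as a Legendre transform and the competitors $K+B_r$ are found in~\cite{LS22}; see also~\cite[Sect.~2.2]{FFS26} for the explicit formula in convex bodies. The relevance of convexity when $p<1$ is noticed in~\cite[Sect.~4.1]{CS23}. What is new here, to our knowledge, is the pairing of the two inequalities, which makes the study of minimizers unnecessary.

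\subsection{Organization of the paper}
Section~\ref{sec:not} contains the definitions and the theorem, and explains the correction that its published form requires. In Section~\ref{sec:tools} we prove that $I$ is convex. In Section~\ref{sec:pf} we deduce the theorem, and then discuss two examples.

\section{Notation and main results}\label{sec:not}

We write $B_r(x)$ for the open ball, $B_r:=B_r(0)$, and $+$ for the Minkowski sum. A \emph{continuum} is a nonempty, compact, connected subset of $\R^2$. For a bounded, open set $G$ and $r>0$, the inner parallel set is the compact set
\[
G^r:=\{\,x\,:\,B_r(x)\subset G\,\}=\{\,x\,:\,\dist(x,\R^2\setminus G)\ge r\,\}.
\]

\begin{defin}[Isoperimetric and $p$-Cheeger sets]
A set $E\subset\Omega$ with $|E|>0$ is \emph{isoperimetric} if $P(E)=I(|E|)$, and it is a \emph{$p$-Cheeger set} if it attains~\eqref{eq:H}. We put
\begin{gather*}
\V(p):=\{\,|E|\,:\,E\text{ is a $p$-Cheeger set}\,\},\\
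m(\Omega):=\inf\V(1),\qquad M(\Omega):=\sup\V(1),\qquad
\bar p:=\inf\{\,p\ge 1/2\,:\,|\Omega|\in\V(p)\,\},
\end{gather*}
with $\bar p=+\infty$ if $\Omega$ is never a $p$-Cheeger set of itself.
\end{defin}

\begin{defin}[Sets with no necks]
A Jordan domain $\Omega$ with inradius $R$ has \emph{no necks of any radius} if $\Omega^r$ is path-connected for every $r\in(0,R]$.
\end{defin}

This is the definition used in~\cite{CS23}, except that we do not require $|\partial\Omega|=0$.

\begin{thm}\label{thm:main}
Suppose that $\Omega$ has no necks of any radius and is not a ball, and let $R$ be its inradius. Then $\bar p>1/2$, and the following assertions hold.
\begin{itemize}
\item[1)] The $p$-Cheeger sets are exactly the isoperimetric sets with volume in $\V(p)$.
\item[2)] The map $\V$ is injective up to $\bar p$: if $p<q$ and $p<\bar p$, every element of $\V(p)$ is smaller than every element of $\V(q)$. For $p>\bar p$ one has $\V(p)=\{|\Omega|\}$.

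Moreover, $\V$ is continuous: if $p_i\to p$ and $V_i\in\V(p_i)$, a subsequence of $V_i$ converges to an element of $\V(p)$, unless $p_i=1/2$ for all large $i$ and $V_i\to0$.
\item[3)] The values of $\V$ are as follows:
\begin{itemize}
\item[(i)] $\V(1/2)=(0,\pi R^2]$;
\item[(ii)] on $(1/2,1)$ the map $\V$ is univalued and continuous, and it gives a strictly increasing bijection
\[
\V:\bigl(1/2,\min\{1,\bar p\}\bigr)\to\bigl(\pi R^2,m(\Omega)\bigr);
\]
\item[(iii)] $\V(1)=[m(\Omega),M(\Omega)]$;
\item[(iv)] if $\bar p>1$, then $\V(p)\subset(M(\Omega),|\Omega|]$ for all $p>1$.
\end{itemize}
\end{itemize}
\end{thm}

\begin{rem}\label{rem:statement}
The main theorem of~\cite{CS23} is stated as if $\bar p=+\infty$, and without the exception in the continuity property. Theorem~\ref{thm:main} contains each of its assertions in every case in which that assertion is true. Indeed, if $\bar p<+\infty$, then $\V$ is constant on $(\bar p,+\infty)$, so it is not injective. If $\bar p<1$, it is not injective even on $(1/2,1)$. If $\bar p\le1$, the interval in~(iv) is empty. Finally, (i) shows that the exception in the continuity property is needed.

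These cases do occur: every stadium has $\bar p<1$, see Section~\ref{ssec:pbar}. They escape the argument of~\cite{CS23} because it uses the curvature of $\partial E\cap\Omega$, and this set is empty when $E=\Omega$.
\end{rem}

\section{Tools}\label{sec:tools}

Besides the Jordan curve theorem and the planar Gauss--Bonnet formula, we use the following textbook facts. For the first three see~\cite[Chs.~12--14 and~17]{Mag12}.
\begin{itemize}
\item[(F1)] Perimeter and total variation are lower semicontinuous in $L^1$. A sequence of subsets of a ball with bounded perimeters has an $L^1$-convergent subsequence. Every bounded set satisfies $P(F)\ge2\sqrt{\pi|F|}$.
\item[(F2)] A bounded set $F$ of finite perimeter is the $L^1$ limit of smooth open sets $U_j\subset F+B_{1/j}$ with $P(U_j)\to P(F)$. One takes superlevel sets of mollifications of $\mathbf 1_F$.
\item[(F3)] Let $E$ be bounded and of finite perimeter, let $X\in C^\infty_c(\R^2;\R^2)$, and let $E_t:=(\mathrm{id}+tX)(E)$. Then $P(E_t)$ and $|E_t|$ are differentiable at $t=0$, the latter with derivative $\int_E\Div X$.
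\item[(F4)] If $C\neq\emptyset$ is closed and $t>0$, the level set $\{\dist(\cdot,C)=t\}$ is negligible. Indeed, the gradient of the distance has norm one a.e.\ outside $C$, and it vanishes a.e.\ on a level set.
\end{itemize}
By (F1), the profile $I:(0,|\Omega|]\to(0,+\infty]$ is lower semicontinuous, the infimum in~\eqref{eq:I} is attained, and $I(V)=2\sqrt{\pi V}$ for $V\le\pi R^2$. By (F4), for every continuum $K$ the function
\[
A_K(0):=|K|,\qquad A_K(t):=|K+B_t|=|K+\overline B_t|\quad(t>0)
\]
is continuous on $[0,+\infty)$.

\begin{lem}[Fiala, Sz.-Nagy]\label{lem:concave}
Let $K$ be a continuum.
\begin{itemize}
\item[(a)] The function $A_K(t)-\pi t^2$ is concave on $[0,+\infty)$.
\item[(b)] If a bounded component of $\R^2\setminus K$ contains a ball of radius $\rho$, then $A_K$ is concave on $[0,\rho]$.
\end{itemize}
\end{lem}

\begin{proof}
Given $\varepsilon>0$, choose a finite set $S\subset K$ with $K\subset S+B_\varepsilon$, and put $S_t:=S+\overline B_t$. Inside the Voronoi cell $C_a$ of a point $a\in S$, the set $S_t$ coincides with $\overline B_t(a)$. The cells are polygonal, so in polar coordinates we see that $|S_t|$ has the continuous derivative
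\[
L(t):=\sum_{a\in S}\mathcal H^1\bigl(C_a\cap\partial B_t(a)\bigr).
\]
Discard the finitely many $t$ for which two of the circles $\partial B_t(a)$ are tangent or three of them share a point. For the other $t$, the boundary of $S_t$ consists of disjoint Jordan curves made of circular arcs, whose corners move smoothly with $t$. Its length is $L=t\Theta$, where $\Theta$ is the sum of the central angles of the arcs.

Let $v$ be a corner, lying on the circles centered at $a$ and $b$, and let $2\theta_v\in(0,\pi)$ be the angle at $v$ of the isosceles triangle $avb$. From $\sin\theta_v=|a-b|/(2t)$ we get $t\theta_v'=-\tan\theta_v$. The angles at $a$ and $b$ equal $\pi/2-\theta_v$, so each of the two arcs ending at $v$ contributes $\theta_v'$ to $\Theta'$ through that end. At $v$ the boundary turns by $-2\theta_v$. Hence, by the Gauss--Bonnet formula,
\[
L'=\Theta-2\sum_v\tan\theta_v\le\Theta-2\sum_v\theta_v=2\pi\chi(S_t),
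\]
where $\chi$ is the number of components minus the number of holes.

For $t>\varepsilon$ the set $S_t$ contains $K$ and each of its balls meets $K$. It is therefore connected, and $\chi(S_t)\le1$. In case~(b), if also $t<\rho$, the center of the given ball lies in a hole of $S_t$, and $\chi(S_t)\le0$. Thus $|S_t|-\pi t^2$ is concave on $(\varepsilon,+\infty)$, and in case~(b) $|S_t|$ is concave on $(\varepsilon,\rho)$. Since $A_K(t-\varepsilon)\le|S_t|\le A_K(t)$ and $A_K$ is continuous, it suffices to let $\varepsilon\to0$.
\end{proof}

\begin{lem}\label{lem:upper}
Let $K$ be a continuum, $r>0$ and $E:=K+B_r$. Then
\[
rP(E)\le|E|-|K|+\pi r^2.
\]
\end{lem}

\begin{proof}
As $h\to0^+$, the functions $u_h:=\min\{1,(r-\dist(\cdot,K))_+/h\}$ converge to $\mathbf 1_E$ in $L^1$, and $\int|\nabla u_h|\le(A_K(r)-A_K(r-h))/h$. So $P(E)$ is at most the left derivative of $A_K$ at $r$, and Lemma~\ref{lem:concave}~(a) gives
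\[
r\bigl(P(E)-2\pi r\bigr)\le A_K(r)-\pi r^2-A_K(0).\qedhere
\]
\end{proof}

\begin{lem}\label{lem:lower}
Let $\Omega$ be a Jordan domain, $r>0$, and $F\subset\Omega$ with $|F|\ge\pi r^2$. Then
\[
rP(F)\ge|F|-|\Omega^r|+\pi r^2.
\]
\end{lem}

\begin{proof}
We may assume $P(F)<+\infty$. Take nonempty sets $U_j$ as in (F2), and a ball $B_b$ containing $\overline\Omega+\overline B_1$. Let $K_j$ be the component of $\overline B_b\setminus U_j$ that contains $\partial B_b$. It is a smooth continuum, bounded by $\partial B_b$ and by some of the curves forming $\partial U_j$. The open set $G_j:=B_b\setminus K_j$ is $U_j$ with its holes filled; call $\rho_j$ its inradius.

Since $K_j$ is smooth, the right derivative of $A_{K_j}$ at $0$ is $P(K_j)$. For $0<t\le\rho_j$, Lemma~\ref{lem:concave}~(b) then gives
\[
\pi(b+t)^2-|G_j^t|=A_{K_j}(t)\le|K_j|+tP(K_j)\le\pi b^2-|U_j|+t\bigl(2\pi b+P(U_j)\bigr).
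\]
Choose $t=\min\{r,\rho_j\}$. Then $|G_j^t|=|G_j^r|$, because both vanish by (F4) if $\rho_j<r$. We obtain
\begin{equation}\label{eq:approx}
|U_j|\le|G_j^r|+\max_{0\le t\le r}\bigl(tP(U_j)-\pi t^2\bigr).
\end{equation}
The isoperimetric inequality gives $P(F)\ge2\pi r$, so the maximum tends to $rP(F)-\pi r^2$ as $j\to\infty$.

Now let $x\notin\Omega^r$. By the Jordan curve theorem, $\R^2\setminus\overline\Omega$ is connected and has boundary $\partial\Omega$. Hence $B_r(x)$ contains a point $y\notin\overline\Omega$, and some path outside $\overline\Omega$ joins $y$ to $\partial B_b$. For large $j$ this path misses $U_j$, so that $y\notin G_j$ and $x\notin G_j^r$. By dominated convergence $|G_j^r\setminus\Omega^r|\to0$, and the claim follows from~\eqref{eq:approx}.
\end{proof}

The absence of necks enters the proof only through the next lemma.

\begin{lem}\label{lem:volumes}
Let $\Omega$ have no necks of any radius, and let $\pi R^2\le V<|\Omega|$. There are $r\in(0,R]$ and a continuum $K\subset\Omega^r$ such that $|K|=|\Omega^r|$ and $|K+B_r|=V$.
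\end{lem}

\begin{proof}
Since $|\Omega^s|\to|\Omega|$ as $s\to0^+$, we can define
\[
r:=\sup\{\,s\in(0,R]\,:\,|\Omega^s+B_s|\ge V\,\}.
\]
For $s<r$ the compact sets $\Omega^s+\overline B_r$ have area at least $V$, and they decrease to $\Omega^r+\overline B_r$ as $s\to r^-$. Thus $|\Omega^r+B_r|\ge V$. If equality holds we take $K=\Omega^r$, so assume that the inequality is strict.

If $r=R$, let $K_0$ consist of one point of $\Omega^R$. If $r<R$, let $K_0$ be the closure of the nested union $\bigcup_{s>r}\Omega^s$. In both cases $K_0$ is a continuum in $\Omega^r$, and $|K_0|=|\Omega^r|$ by (F4). Moreover, $|K_0+B_r|\le V$. Indeed, in the first case this area is $\pi R^2$. In the second, $K_0+B_r$ is the nested union of the sets $\Omega^s+B_r$ with $s>r$, each of area less than $V$.

As $\Omega^r$ is path-connected, there is a path $\gamma:[0,+\infty)\to\Omega^r$ that starts in $K_0$ and visits a dense sequence of points of $\Omega^r$. Consider the continua $K_\tau:=K_0\cup\gamma([0,\tau])$. Given $\delta\in(0,r)$, for $\sigma$ close to $\tau$ we have
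\[
K_\tau+B_{r-\delta}\subset K_\sigma+B_r\subset K_\tau+B_{r+\delta},
\]
so $|K_\tau+B_r|$ is continuous in $\tau$. It is at most $V$ at $\tau=0$, and it tends to $|\Omega^r+B_r|>V$ as $\tau\to+\infty$. Hence it takes the value $V$.
\end{proof}

\begin{prop}\label{prop:profile}
If $\Omega$ has no necks of any radius, then
\begin{equation}\label{eq:profile}
I(V)=\sup_{0<r\le R}\left\{\frac{V-|\Omega^r|}{r}+\pi r\right\}\qquad\text{for }\pi R^2\le V\le|\Omega|.
\end{equation}
In particular, $I$ is convex on this interval, possibly with value $+\infty$ at $|\Omega|$.
\end{prop}

\begin{proof}
Lemma~\ref{lem:lower} gives the inequality $\ge$. For $V<|\Omega|$, the set $K+B_r$ of Lemma~\ref{lem:volumes} is contained in $\Omega$, and Lemma~\ref{lem:upper} gives the inequality $\le$. This extends to $V=|\Omega|$ because $I$ is lower semicontinuous and the right-hand side is nondecreasing.
\end{proof}

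\section{Proof of Theorem~\ref{thm:main}}\label{sec:pf}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\Phi_p(V):=I(V)/V^p$ for $V\in(0,|\Omega|]$, so that $H(p)=\inf\Phi_p$.

\textbf{Assertion 1).} Every $E\subset\Omega$ of positive area satisfies
\[
P(E)/|E|^p\ge\Phi_p(|E|)\ge H(p).
\]
So $E$ is a $p$-Cheeger set if and only if it is isoperimetric and $|E|$ minimizes $\Phi_p$. As isoperimetric sets of all volumes exist, $\V(p)$ is the set of minimum points of $\Phi_p$, and the assertion follows.

For $p>1/2$, the lower semicontinuous function $\Phi_p$ is strictly decreasing on $(0,\pi R^2]$. Hence $\V(p)$ is then a nonempty, compact subset of $[\pi R^2,|\Omega|]$.

\textbf{Assertion 2).} \emph{Continuity.} If $V_i\to0$, then $p_i=1/2$ for large $i$, by what we just saw. Otherwise, a subsequence converges to some $V>0$. Along it, for every $W\in(0,|\Omega|]$,
\[
\Phi_p(V)\le\liminf_i\Phi_{p_i}(V_i)\le\lim_i\Phi_{p_i}(W)=\Phi_p(W).
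\]
Thus $V\in\V(p)$. In particular, $|\Omega|\in\V(\bar p)$ if $\bar p$ is finite.

\emph{Injectivity.} Let $p<q$, $V\in\V(p)$ and $W\in\V(q)$. The rest of the assertion follows once we show that
\begin{equation}\label{eq:mono}
V<W\qquad\text{or}\qquad V=W=|\Omega|.
\end{equation}
By minimality, $(W/V)^p\le I(W)/I(V)\le(W/V)^q$, whence $V\le W$. Suppose that $V=W<|\Omega|$, and let $E$ be an isoperimetric set of this volume. Since $\mathbf 1_E$ is not a.e.\ constant on the connected set $\Omega$, there is $X\in C_c^\infty(\Omega;\R^2)$ with $\int_E\Div X\ne0$. The sets $E_t$ of (F3) lie in $\Omega$ for small $|t|$, and $E$ is both a $p$-Cheeger and a $q$-Cheeger set. Therefore, at $t=0$,
\[
p\,\frac{d}{dt}\log|E_t|=\frac{d}{dt}\log P(E_t)=q\,\frac{d}{dt}\log|E_t|.
\]
This forces $p=q$, a contradiction.

\textbf{Assertion 3).} Since $|\Omega^R|=0$ by (F4), the choice $r=R$ in~\eqref{eq:profile} gives
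\[
I(V)\ge V/R+\pi R>2\sqrt{\pi V}\qquad\text{for }V>\pi R^2.
\]
This proves~(i). As $\Omega$ is not a ball, $|\Omega|>\pi R^2$, and so $\bar p>1/2$.

For $p\in(1/2,1]$, the function $I(V)-H(p)V^p$ is nonnegative on $[\pi R^2,|\Omega|]$, and its zero set is $\V(p)$. By Proposition~\ref{prop:profile} it is convex, and strictly so if $p<1$. Hence $\V(1)$ is a compact interval, which is~(iii), and $\V(p)$ is a single point for $p\in(1/2,1)$.

By Assertion~2), the function $\V$ is continuous on $(1/2,1)$, strictly increasing up to $\min\{1,\bar p\}$, and constant afterwards. Its limit at $1/2$ lies in $\V(1/2)$ and is at least $\pi R^2$, so it equals $\pi R^2$. Its limit at $1$ lies in $\V(1)$ and is at most $m(\Omega)$ by~\eqref{eq:mono}, so it equals $m(\Omega)$. This proves~(ii). Finally, (iv) follows from Assertion~2), because $M(\Omega)\in\V(1)$.
\end{proof}

The two subsections below are not part of the proof. They show that the statement cannot be improved.

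\subsection{On the exponent \texorpdfstring{$\bar p$}{p-bar}}\label{ssec:pbar}
Let $\Omega$ be a stadium, that is, the sum of a nondegenerate segment and $B_R$. It is convex, so it has no necks. For $V\ge\pi R^2$, the bound $I(V)\ge V/R+\pi R$ is attained by shortening the segment. Minimizing $(V+\pi R^2)/V^p$, we find for $p\in(1/2,1)$
\[
\V(p)=\min\left\{\frac{p}{1-p}\,\pi R^2,\ |\Omega|\right\},
\qquad\text{hence}\qquad
\bar p=\frac{|\Omega|}{|\Omega|+\pi R^2}<1.
\]

In contrast, $\bar p=+\infty$ for every polygon with no necks. Indeed, suppose that a set $\Omega$ with no necks is a $p$-Cheeger set of itself, and let $V$ and $r$ be as in Lemma~\ref{lem:volumes}. By Lemmas~\ref{lem:upper} and~\ref{lem:lower},
\[
\frac{|\Omega|-V}{r}\le P(\Omega)-I(V)\le P(\Omega)\left(1-\frac{V^p}{|\Omega|^p}\right).
\]
So $r$ stays above some $s>0$ as $V\to|\Omega|$. Since $V\le|\Omega^r+B_r|\le|\Omega^s+B_s|$, the balls of radius $s$ contained in $\Omega$ cover almost all of it. This is impossible near a convex corner.

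\subsection{On the case \texorpdfstring{$p>1$}{p>1}}
It is left open in~\cite[Sect.~4.1]{CS23} whether $\V$ is univalued for $p>1$, and domains with a thin rectangle attached are suggested there as a possible obstruction. They do give a counterexample. Let
\[
\Omega:=(-1,1)^2\cup\bigl((0,3)\times(-w,w)\bigr),\qquad w:=1/4.
\]
Here $R=1$. Any ball in $\Omega$ can be slid within $\Omega$, first vertically to the horizontal axis and then horizontally to the origin, so $\Omega$ has no necks.

For $2\le\tau\le3-w$, the sets $K_\tau:=\Omega^w\cap\{x_1\le\tau\}$ are continua of full measure in $\Omega^w$, and the areas $|K_\tau+B_w|$ fill an interval $[V_0,V_1]$ with $\pi<V_0<V_1$. On this interval Lemmas~\ref{lem:upper} and~\ref{lem:lower} give $I(V)=(V-c)/w$, where $c:=|\Omega^w|-\pi w^2>0$. There, $\log\Phi_p$ is a strictly concave function of $\log V$. Hence no $\V(p)$ meets $(V_0,V_1)$, and the sets
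\[
\{\,p\,:\,\V(p)\cap[\pi,V_0]\ne\emptyset\,\},\qquad\{\,p\,:\,\V(p)\cap[V_1,|\Omega|]\ne\emptyset\,\}
\]
cover $[1/2,+\infty)$. They are closed by Assertion~2). The first one contains $1/2$, and it is bounded because its elements satisfy $2\pi/V_0^p\le H(p)\le P(\Omega)/|\Omega|^p$. By connectedness the two sets share a point $p$. Then $\V(p)$ is not an interval, and Assertion~3) implies $p>1$.

\end{document}
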